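\documentclass[a4paper,fleqn,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Rp}{\mathbb{R}_{\ge 0}}
\newcommand{\ple}{\preccurlyeq}
\newcommand{\ale}{\precsim}
\newcommand{\cle}{\trianglelefteq}
\newcommand{\tle}{\sqsubseteq}
\DeclareMathOperator{\ev}{ev}

\title{A short proof of Vrana's generalization of\\ Strassen's spectral theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Strassen's spectral theorem compares large powers in a preordered semiring by means of real-valued monotone homomorphisms, provided that all nonzero elements are comparable up to constant factors. Vrana extended it to a class of semirings of polynomial growth, whose spectra are only locally compact.

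We give a short, self-contained proof of Vrana's theorem. It consists of two applications of a single inequality, which we prove directly from Zorn's lemma. The proof does not extend homomorphisms from subsemirings and does not assume Strassen's theorem, which follows as a special case.
\end{abstract}

\section{Introduction}

Strassen's theory of asymptotic spectra \cite{strassen} relates two ways of comparing elements of a preordered semiring $(S,\ple)$. One is the asymptotic preorder, in which $y\ale x$ means that $y^n\ple 2^{o(n)}x^n$. The other is pointwise comparison on the spectrum $\Delta(S)$, the space of monotone semiring homomorphisms $S\to\Rp$. The spectral theorem (\cite[Corollary 2.6]{strassen}, \cite[Theorem 2.12]{zuiddamthesis}) says that the two agree if $\ple$ induces the usual order on $\N$ and any two nonzero elements are comparable up to an integer factor. It was developed for tensors and has since been applied to the Shannon capacity of graphs \cite{zuiddamgraphs}, among other problems. Expositions can be found in \cite{schrijver,wz}.

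Some semirings arising in information theory \cite{pvw,bv} contain elements that lie below no integer. They still have polynomial growth: the role of $2$ is taken over by a power universal element $u$, and $y\ale x$ now means $y^n\ple u^{o(n)}x^n$ (the definitions are recalled in Section~\ref{sec:preorder}). In this generality the spectrum need not determine $\ale$. Fritz described the relation that it does determine \cite{fritzpss}, and showed that $\ale$ is recovered if tropical homomorphisms are admitted as well \cite{fritzvss}. Vrana gave conditions under which the real homomorphisms suffice. In the statement, $\ev_s$ is the function $f\mapsto f(s)$, and subsemirings carry the restricted preorder.

\begin{theorem}[Vrana {\cite[Theorem 1.2]{vrana}}]\label{thm:main}
Suppose that the preordered semiring $(S,\ple)$ has polynomial growth and that $\N\to S$ is an order embedding. Let $M$ be a subset of $S$, generating the subsemiring $S_0$, with the following properties.
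\begin{enumerate}[label=\textup{(M\arabic*)}]
\item\label{M1} Every nonzero $s\in S$ satisfies $1\ple nms$ and $ms\ple n$ for some $m\in M$ and $n\in\N$.
\item\label{M2} If $m\in M$ and $\ev_m$ is bounded on $\Delta(S_0)$, then $m\ple n$ for some $n\in\N$.
\end{enumerate}
Then all $x,y\in S$ satisfy
\begin{equation}\label{eq:duality}
y\ale x\iff\forall f\in\Delta(S):f(y)\le f(x).
\end{equation}
Moreover, the space $\Delta(S)$ is nonempty, locally compact and Hausdorff, and $\ev_u:\Delta(S)\to\Rp$ is proper for each power universal $u$.
\end{theorem}

Strassen's theorem is the case $u=2$, $M=\{1\}$. The proof in \cite{vrana} takes that case as given and invokes it twice. It is first applied to a family of enlarged preorders, to show that spectral points extend from $S_0$ to $S$. It is then applied to a subsemiring of bounded elements, whose spectrum is related to $\Delta(S)$ by two further extension lemmas. We replace all of these steps, and Strassen's theorem itself, by one inequality.

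\begin{proposition}\label{prop:key}
Let $(S,\ple)$ be a preordered semiring with $1\not\ple0$ and a power universal element $u$. If $x,y\in S$ satisfy $f(y)\le f(x)$ for all $f\in\Delta(S)$, then for every integer $N\ge1$ there is a nonzero $s\in S$ such that
\begin{equation}\label{eq:key}
s\cdot Ny\ple s\cdot 2(Nx+uy).
\end{equation}
\end{proposition}

The term $uy$ makes this easy to prove: in a total preorder where \eqref{eq:key} fails, $u$ lies below $N$, and such a preorder defines a real homomorphism. The same term is harmless when the inequality is used, because it does not grow with $N$. Letting $N\to\infty$ transfers bounds from $\Delta(S)$ to $\Delta(S_0)$, so that \ref{M1} and \ref{M2} give $y\ple cx$ for an integer $c$. Applying the proposition to $x^n,y^n$ with $N=c^n$ then removes the factor $c$.

The second step also gives a later form of Vrana's result, stated in \cite[Theorem 2.4]{bv}. We formulate it for nonzero elements, since here the spectrum may be empty.

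\begin{corollary}\label{cor:criterion}
For a preordered semiring of polynomial growth with $1\not\ple0$, the following are equivalent.
\begin{enumerate}[(i)]
\item Whenever $x,y\ne0$ and $\ev_y/\ev_x$ is bounded on $\Delta(S)$, we have $y\ale cx$ for some $c\in\N$.
\item The equivalence \eqref{eq:duality} holds for all $x,y\neq0$.
\end{enumerate}
\end{corollary}

Several ingredients come from earlier work. Obtaining a spectral point from a maximal preorder (Lemmas~\ref{lem:total} and~\ref{lem:cut}) is the method of Becker and Schwartz \cite{bs}, in the semiring form due to Zuiddam \cite[Chapter 2]{zuiddamthesis}. The geometric sum in Lemma~\ref{lem:additive} is a standard device, see \cite[Lemma 5.4]{fritzocm} and the proof of \cite[Lemma 3.8]{vrana}. Lemma~\ref{lem:basic} collects routine facts with counterparts in \cite{vrana}, and the double use of \ref{M1} in Section~\ref{sec:proof} is Vrana's. The closest relative of Proposition~\ref{prop:key} is the main theorem of \cite{fritzpss}, where the error term is a polynomial in $u$ of unspecified degree; for rings, error terms involving a dominating element go back to Marshall \cite{marshall}. The proposition can also be deduced from the much deeper Vergleichsstellensatz \cite[Theorem 7.15]{fritzvss}, which we do not use. Our contribution is the choice of the inequality \eqref{eq:key}, its direct proof, and the derivation of Theorem~\ref{thm:main} from it. The only results used without proof are Zorn's lemma, Fekete's lemma on subadditive sequences and, for the topological assertions, Tychonoff's theorem.

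Section~\ref{sec:preorder} gives the definitions and the rules for cancelling factors and summands. Section~\ref{sec:spectrum} constructs spectral points and proves Proposition~\ref{prop:key}. Theorem~\ref{thm:main} and Corollary~\ref{cor:criterion} are deduced in Section~\ref{sec:proof}.

\section{Asymptotic preorder}\label{sec:preorder}

Semirings are commutative, with a unit $1$ and an absorbing zero $0$. Homomorphisms preserve $0$ and $1$, and subsemirings contain them. A \emph{semiring preorder} is a reflexive and transitive relation $\ple$ with $0\ple1$ for which $a\ple b$ implies $a+t\ple b+t$ and $at\ple bt$. Inequalities can therefore be added and multiplied, and $a\ple a+t$ always holds.

\begin{definition}
An element $u$ with $1\ple u$ is \emph{power universal} if each nonzero $a\in S$ satisfies $a\ple u^k$ and $1\ple u^ka$ for some $k\in\N$. We say that $S$ has \emph{polynomial growth} if it contains such an element. In that case we write
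\begin{itemize}
\item $a\ale b$ if there are $k_n\in\N$ with $k_n/n\to0$ and $a^n\ple u^{k_n}b^n$ for all $n$ (the \emph{asymptotic preorder}),
\item $a\cle b$ if $sa\ple sb$ for some $s\ne0$ (the \emph{catalytic preorder}).
\end{itemize}
\end{definition}

Each power universal element lies below a power of any other, so $\ale$ is independent of the choice of $u$. Every element above $u$ is again power universal.

From now on $(S,\ple)$ is a preordered semiring with $1\not\ple0$ and a power universal element $u$. Then $b\neq0$ holds if and only if $1\ple u^kb$ for some $k$. We will freely use the following consequences.
\begin{itemize}
\item Products of nonzero elements are nonzero. Elements above a nonzero element are nonzero, in particular sums with a nonzero summand.
\item If $b\ne0$, then $f(b)>0$ for all $f\in\Delta(S)$, and every $a\in S$ satisfies $a\ple u^kb$ for all large $k$.
\end{itemize}

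\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}[(i)]
\item\label{it:cancel} The relation $\cle$ is a semiring preorder containing $\ple$. If $ta\cle tb$ and $t\ne0$, then $a\cle b$.
\item\label{it:powers} If $a\cle b$, then there is a $k$ such that $a^n\ple u^kb^n$ for all $n$. In particular, $a\ale b$.
\item\label{it:fekete} If $b\ne0$ and $a^n\cle u^{l_n}b^n$ for all $n\ge1$, where $l_n/n\to0$, then $a\ale b$.
\item\label{it:evaluate} If a subsemiring $S'$ contains $u,a,b$ and $a\ale b$, then $g(a)\le g(b)$ for all $g\in\Delta(S')$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{it:cancel}: If $sa\ple sb$ and $s'b\ple s'd$ with $s,s'\neq0$, then $ss'a\ple ss'd$ and $ss'\ne0$. This proves transitivity, and the other assertions are immediate from the definition.

\ref{it:powers}: Let $sa\ple sb$, where $s\ple u^i$ and $1\ple u^is$. Replacing one factor at a time gives $sa^n\ple sb^n$, hence $a^n\ple u^isa^n\ple u^isb^n\ple u^{2i}b^n$.

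\ref{it:fekete}: Let $k_n\in\N$ be minimal with $a^n\ple u^{k_n}b^n$. This sequence is subadditive, so $k_n/n$ has a limit $\lambda\ge0$ by Fekete's lemma. For fixed $n\ge1$, part \ref{it:powers} gives a $k$ with $k_{nj}\le k+jl_n$ for all $j$. Thus $\lambda\le l_n/n$ for every $n\ge1$, and $\lambda=0$.

\ref{it:evaluate}: Apply $g$ to $a^n\ple u^{k_n}b^n$, take $n$th roots and let $n\to\infty$.
\end{proof}

Under an additional hypothesis, a common summand can be cancelled too, at the price of a factor $2$.

\begin{lemma}\label{lem:additive}
Let $a\ne0$ and $ua\ple Nb$ for some integer $N\ge1$. If $sa+z\ple sb+z$ for some $s\ne0$ and $z\in S$, then $a\cle 2b$.
\end{lemma}
\begin{proof}
Choose $k\in\N$ with $z\ple u^{k+1}sa$ and put $j=N^{k+1}$, so that
\[
za^k\ple s(ua)^{k+1}\ple jsb^{k+1}.
\]
Using $sa+z\ple sb+z$ a total of $j$ times, we get $jsa\ple jsa+z\ple jsb+z$. Multiplication by $a^k$ gives $jsa^{k+1}\ple js(a^kb+b^{k+1})$, and therefore
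\[
a^{k+1}\cle a^kb+b^{k+1}.
\]
Let $Q=\sum_{i=0}^ka^{k-i}b^i$ and $R=\sum_{i=1}^ka^{k+1-i}b^i$. Since $a^k\ple Q$, we have $Q\ne0$ and
\[
aQ=a^{k+1}+R\cle a^kb+b^{k+1}+R=a^kb+bQ\ple 2bQ.
\]
Now cancel $Q$ by Lemma~\ref{lem:basic}\ref{it:cancel}.
\end{proof}

\section{Spectrum}\label{sec:spectrum}

We obtain spectral points in two steps: we enlarge $\ple$ to a total preorder, and then locate each element among the rational numbers. Say that a semiring preorder $\tle$ on $S$ \emph{avoids} the pair $(a,b)$ if there are no $s\ne0$ and $z\in S$ with $sa+z\tle sb+z$.

\begin{lemma}\label{lem:total}
If $\ple$ avoids $(a,b)$, then it is contained in a total semiring preorder that avoids $(a,b)$.
\end{lemma}
\begin{proof}
The semiring preorders that contain $\ple$ and avoid $(a,b)$ are closed under unions of nonempty chains. By Zorn's lemma there is a maximal one, $\tle$. Suppose that $p,q\in S$ are incomparable under $\tle$, and define
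\[
v\tle'w\iff\exists r\in S:v+rq\tle w+rp.
\]
This relation contains $\tle$ (take $r=0$) and satisfies $p\tle'q$ (take $r=1$). It is a semiring preorder: the witnesses $r$ add up when two inequalities are chained, stay the same when $t$ is added to both sides, and become $rt$ when both sides are multiplied by $t$. By maximality, $\tle'$ does not avoid $(a,b)$. The same holds with $p$ and $q$ interchanged, so there are $s_1,s_2\ne0$ and $z_1,z_2,r_1,r_2\in S$ with
\begin{align*}
s_1a+z_1+r_1q&\tle s_1b+z_1+r_1p,\\
s_2a+z_2+r_2p&\tle s_2b+z_2+r_2q.
\end{align*}
Here $r_1,r_2\ne0$, because $\tle$ avoids $(a,b)$. Multiply the first line by $r_2$ and the second by $r_1$, and add. The result is $sa+z\tle sb+z$ with
\[
s=r_2s_1+r_1s_2\ne0,\qquad z=r_2z_1+r_1z_2+r_1r_2(p+q),
\]
a contradiction.
\end{proof}

\begin{lemma}\label{lem:cut}
Let $\tle$ be a total semiring preorder on $S$ that induces the usual order on $\N$ and in which every element lies below a natural number. Then there is a $\tle$-monotone homomorphism $f:S\to\Rp$.
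\end{lemma}
\begin{proof}
With $p\ge0$ and $q\ge1$ ranging over the integers, let
\[
L(a)=\{p/q: p\tle qa\},\qquad U(a)=\{p/q: qa\tle p\}.
\]
Both sets are nonempty, and their union is $\mathbb{Q}_{\ge0}$ by totality. If $p\tle qa$ and $q'a\tle p'$, then $pq'\tle qq'a\tle p'q$, so $p/q\le p'/q'$. Hence $\sup L(a)=\inf U(a)$, and we call this number $f(a)$.

If $qa\tle p$ and $q'b\tle p'$, then $qq'(a+b)\tle pq'+p'q$ and $qq'ab\tle pp'$. Taking infima gives $f(a+b)\le f(a)+f(b)$ and $f(ab)\le f(a)f(b)$. The same computation with $L$ gives the reverse inequalities. For $n\in\N$ we have $n\in L(n)\cap U(n)$, so $f(n)=n$. Finally, $a\tle b$ implies $U(b)\subseteq U(a)$, so $f$ is monotone.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
We may assume $y\ne0$. Put $a=Ny$ and $b=Nx+uy$, so that $a\neq0$ and $ua\ple Nb$. Suppose that the desired relation $a\cle 2b$ fails. By Lemma~\ref{lem:additive}, $\ple$ avoids $(a,b)$. Let $\tle$ be the total preorder given by Lemma~\ref{lem:total}. Then $a\not\tle b$, and hence $b\tle a$.

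We check the hypotheses of Lemma~\ref{lem:cut}. If $N\tle u$, then $a\tle uy\tle b$, which is false. Thus $u\tle N$, and every element lies below a power of $N$. If $p\tle q$ for natural numbers $p>q$, then $a+qa\tle pa\tle qa\tle b+qa$, which is impossible since $\tle$ avoids $(a,b)$.

We therefore obtain a $\tle$-monotone homomorphism $f$. It belongs to $\Delta(S)$ because $\tle$ contains $\ple$. As $f(uy)>0$,
\[
Nf(x)<f(b)\le f(a)=Nf(y),
\]
contrary to the assumption on $x$ and $y$.
\end{proof}

The spectrum carries the topology of pointwise convergence. Its topological properties follow by the usual argument.

\begin{lemma}\label{lem:topology}
The space $\Delta(S)$ is locally compact and Hausdorff, and $\ev_u$ is proper.
\end{lemma}
\begin{proof}
Being a monotone homomorphism is a closed condition, so $\Delta(S)$ is a closed subspace of the Hausdorff space $\Rp^S$. For each $s\in S$ fix $k(s)$ with $s\ple u^{k(s)}$. For $r\ge1$, the set $K_r=\{f\in\Delta(S):f(u)\le r\}$ is closed in $\prod_{s\in S}[0,r^{k(s)}]$, hence compact. The preimage of a compact set under $\ev_u$ is a closed subset of some $K_r$, and $K_{f(u)+1}$ is a compact neighbourhood of $f$.
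\end{proof}

\section{Proof of the main result}\label{sec:proof}

We first use Proposition~\ref{prop:key} to remove constant factors. This does not involve $M$.

\begin{lemma}\label{lem:constant}
Let $x,y\ne0$ satisfy $f(y)\le f(x)$ for all $f\in\Delta(S)$. If $y\ale cx$ for some $c\in\N$, then $y\ale x$.
\end{lemma}
\begin{proof}
Let $y^n\ple u^{k_n}c^nx^n$ with $k_n/n\to0$. Then $c\ge1$, since $y\ne0$. Choose $l$ with $4u\ple u^l$. Proposition~\ref{prop:key}, applied to $x^n$ and $y^n$ with $N=c^n$, gives
\[
c^ny^n\cle 2(c^nx^n+uy^n)\ple 2c^n(1+u^{k_n+1})x^n\ple c^nu^{k_n+l}x^n.
\]
Cancel $c^n$ and apply Lemma~\ref{lem:basic}\ref{it:fekete}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:topology} applies to every power universal $u$, and Lemma~\ref{lem:basic}\ref{it:evaluate} with $S'=S$ gives the implication from left to right in \eqref{eq:duality}. It remains to prove the converse and that $\Delta(S)\ne\emptyset$.

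Write $a\approx b$ if $a\ple nb$ and $b\ple na$ for some $n\in\N$. This is an equivalence relation compatible with multiplication. Given $x,y\ne0$, use \ref{M1} to choose $m'\in M$ with $m'y\approx1$. Then $m'x\ne0$, so there is also an $m\in M$ with $mm'x\approx1$, and $mx\approx mm'xy\approx y$. Thus for all $x,y\neq0$ there are $m\in M$ and $n\in\N$ such that
\begin{equation}\label{eq:ratio}
mx\ple ny\qquad\text{and}\qquad y\ple nmx.
\end{equation}
The case $x=1$, $y=u$ shows that $u$ lies below an element of $S_0$. Replacing $u$ by that element, we may assume $u\in S_0$.

Now let $x,y\ne0$ satisfy $f(y)\le f(x)$ for all $f\in\Delta(S)$, and take $m,n$ as in \eqref{eq:ratio}. Then $f(m)f(x)\le nf(y)\le nf(x)$, so $f(m)\le n$ for all $f\in\Delta(S)$. By Proposition~\ref{prop:key},
\[
Nm\cle2(Nn+um)\qquad\text{for all }N\ge1.
\]
Both sides belong to $S_0$. By parts \ref{it:powers} and \ref{it:evaluate} of Lemma~\ref{lem:basic}, every $g\in\Delta(S_0)$ satisfies $g(m)\le2n+2g(um)/N$ for all $N\ge1$, and hence $g(m)\le2n$. By \ref{M2}, $m$ lies below a natural number, so \eqref{eq:ratio} gives
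\begin{equation}\label{eq:constant}
y\ple cx\qquad\text{for some }c\in\N.
\end{equation}
Lemma~\ref{lem:constant} now yields $y\ale x$.

If $\Delta(S)$ were empty, the preceding paragraph would apply to all nonzero $x$ and $y$. We would get $u\ple c$ for some $c\in\N$ from \eqref{eq:constant}, and also $2\ale1$. Together these give $2^n\ple c^{k_n}$ for all $n$, with $k_n/n\to0$. This is impossible because $\N\to S$ is an order embedding. Hence $\Delta(S)\ne\emptyset$.

Finally, suppose that the right hand side of \eqref{eq:duality} holds and that $x$ or $y$ is zero. If $x=0$, then $f(y)=0$ for some $f\in\Delta(S)$, which forces $y=0$. So in either case $y=0\ple x$, and $y\ale x$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:criterion}]
Assume (i), and let $x,y\ne0$. If $f(y)\le f(x)$ for all $f\in\Delta(S)$, then $y\ale cx$ for some $c\in\N$, and $y\ale x$ by Lemma~\ref{lem:constant}. The other implication in \eqref{eq:duality} is Lemma~\ref{lem:basic}\ref{it:evaluate}. Conversely, assume (ii). If $\ev_y/\ev_x$ is bounded by an integer $c\ge1$, then \eqref{eq:duality} for $cx$ and $y$ gives $y\ale cx$.
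\end{proof}

\end{document}
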